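\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Optimal strategies for changing the past by forgetting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Many Worlds Interpretation, an observer who erases her memory of a coming
disaster may afterwards find herself in a sector without it. We determine the smallest
failure probability attainable with $n$ erasures, over all strategies and all finite
memory sizes, in three asymptotic regimes. Let $r$ be the weight of the disaster divided
by the weight of the safe sectors that take part. One erasure fails with probability at
least $r/(1+r)$. With $n$ erasures the optimum is asymptotic to $(nr)^n$ as $r\to0$. For
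fixed $r<1$ it decays in $n$ with the exact exponent $\ell-1-\ln\ell$, where
$\ell=\ln r/(r-1)$. At the threshold $r=1$ it is asymptotic to $\sqrt{2/(\pi n)}$.
\end{abstract}

\section{Introduction}
Mitra \cite{mitra}, starting from Deutsch's reversible measurement \cite{deutsch}, argued
that in the Many Worlds Interpretation (MWI) even irreversible forgetting can make a known
fact undetermined again. Suppose a disaster has probability $p$. A machine observer resets
her memory if she learns of it, and also resets it with probability $q$ if she is safe.
After the reset she faces the disaster with probability
\begin{equation}\label{one}
\frac{p}{p+(1-p)q}=\frac{r}{1+r},\qquad r=\frac{p}{(1-p)q}.
\end{equation}
This is never below $p$, and it is small only if far more safe observers than doomed ones
give up their memories. More recently, Violaris \cite{violaris} showed how to exchange two
observers between branches exactly. That protocol requires coherent control of the observer
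and of the measured system, whereas here the disaster cannot be touched and erased
information is lost to the environment.

We will see that a sequence of erasures acts as a sequence of averaging operations. It is
known that averaging can nearly exchange the contents of two reservoirs, by the principle
of the countercurrent heat exchanger. Czartowski, de Oliveira Junior and Korzekwa
\cite{cok} used this in quantum thermodynamics, dividing each reservoir into $N$ equal
cells (see also \cite{liu}). Fritz and Rivera \cite{fr} showed that for equal reservoirs
this leaves a fraction $4^{-N}\binom{2N}{N}$ behind. Using an argument they credit to the
puzzling.stackexchange user Nitrodon, they also showed that no sequence of pairwise
averagings of these $2N$ cells does better. That result fixes the cells. It does not limit
an observer who has $n$ erasures and may use any number of cells, of any weights, merged in
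groups of any size.

In this article we solve this unrestricted problem asymptotically. The strategies are
countercurrent ones, but the two reservoirs must in general be divided into different
numbers of cells. For small $r$ this nearly doubles the error exponent per round of the
equal division of \cite{cok,liu,fr}. Our main contribution is the matching lower bounds,
which hold for every strategy. To our knowledge they are also new as statements about
averaging. We begin with the assumptions.

\section{Assumptions}
The first three assumptions are those of \cite{mitra}.
\begin{assumption}
The state of the universe evolves unitarily, $\ket{\psi_t}=U_t\ket{\psi_{t-1}}$.
\end{assumption}
\begin{assumption}
The experiences of the observer correspond to finitely many orthogonal macrostates
$\ket{O_m}$, with projectors $P_m$. Everything else belongs to the environment.
\end{assumption}
\begin{assumption}
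The probability of macrostate $m$ at time $t$ is $\norm{P_m\psi_t}^2$.
\end{assumption}
To discuss several erasures we need to state two further ingredients that \cite{mitra}
uses implicitly. The first says that the observer can neither alter the disaster nor make
her own past states interfere.
\begin{assumption}\label{deco}
Complementary projectors $\Pi_D$ (disaster) and $\Pi_S$ (safety) on the environment commute
with every $U_t$. The old memory is recorded in the environment, so that for each $m'$ and
each $x\in\{D,S\}$ the vectors $\Pi_xP_{m'}U_tP_m\ket{\psi_{t-1}}$ with different $m$ are
orthogonal.
\end{assumption}
The second says that observers in the same macrostate have the same prospects.
\begin{assumption}\label{markov}
An observer in macrostate $m$ at time $t-1$ is in macrostate $m'$ at time $t$ with
probability
\begin{equation}
T_t(m'|m)=\frac{\norm{P_{m'}U_tP_m\psi_{t-1}}^2}{\norm{P_m\psi_{t-1}}^2},
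\end{equation}
whatever her earlier macrostates were.
\end{assumption}
This is the rule that allows one to read \eqref{one} as the risk faced by an observer who
had seen the disaster before the reset.

\section{Repeated memory erasure}
Let $p=\norm{\Pi_D\psi_0}^2$, with $0<p<1$. At time $0$ the observer knows whether $x=D$ or
$x=S$, meaning that her macrostate determines $x$. She then goes through $n$ rounds, each an
arbitrary combination of observing and forgetting. At time $n+1$ she knows $x$ again. The
\emph{failure probability} $F$ is the probability that an observer who starts with $D$ also
ends with $D$. Call a macrostate \emph{safe} at time $t$ if it has no weight in the sector
$D$. We require that an observer who starts with $S$ has probability at most $q>0$ of ever
being in a macrostate that is not safe, and we define $r$ as in \eqref{one}.

We first reduce this to a problem about averages. The weights
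$\norm{\Pi_xP_{m'}U_tP_m\psi_{t-1}}^2$ sum over $m'$ to $\norm{\Pi_xP_m\psi_{t-1}}^2$ and
over $m$ to $\norm{\Pi_xP_{m'}\psi_t}^2$, by Assumption~\ref{deco}. They are therefore the
two-time marginals of a distribution $\mu$ on histories $(x,M_0,\dots,M_{n+1})$ that is
Markov when conditioned on $x$. Moreover $T_t(m'|m)=\mu(M_t=m'|M_{t-1}=m)$.

Let $\pi_t$ be the distribution at time $t$, under Assumption~\ref{markov}, of an observer
who starts with $D$. Define a function on histories by $f_t=p\,\pi_t(m)/\mu(M_t=m)$ on the
set $\{M_t=m\}$. The recursion $\pi_t(m')=\sum_mT_t(m'|m)\pi_{t-1}(m)$ becomes
\begin{equation}\label{avg}
f_0=1_D,\qquad f_t=\E_\mu[f_{t-1}|\B_t],\qquad F=\frac1{\mu(D)}\int_Df_n\,d\mu ,
\end{equation}
where $\B_t$ is the partition of histories by the value of $M_t$. In the last formula we
replaced $f_{n+1}$ by $f_n$, which is allowed because $D$ is a union of blocks of
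$\B_{n+1}$.

Next we remove the observers who take no part. In a safe macrostate the transition
probabilities $T_t$ equal those of $\mu(\,\cdot\,|S)$. Hence the set $\Omega_0$ of histories
that are safe at all times has weight at least $(1-p)(1-q)$. Refine each safe $M_t$ by
recording the whole maximal run of consecutive safe macrostates containing it, with their
times. Under $\mu$, past and future are independent given a safe macrostate. So the refined
observer just draws each run in advance, with the probabilities she would have used step by
step, and $F$ is unchanged. Now $\Omega_0$ is a union of blocks of every $\B_t$, on which
$f_t=0$, and it can be deleted. If necessary we add an inert block to bring the weight of
$S$ up to $(1-p)q$. After rescaling we have
\begin{equation}\label{scheme}
\Omega=D\sqcup S,\qquad \mu(D)=r,\qquad \mu(S)=1 .
\end{equation}
We call a finite set \eqref{scheme} with positive weights, together with partitions
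$\B_1,\dots,\B_n$, a \emph{scheme}. Its failure probability is given by \eqref{avg}.

Conversely, every scheme can be carried out. In the first round each doomed observer, and
with probability $q$ each safe one, draws a ticket $\omega\in\Omega$ with distribution
$\mu(\,\cdot\,|x)$ and stores it in the environment. The others stay in a macrostate of
their own. In round $t$ the memory is swapped with a blank register, which is discarded, and
the name of the block $B_t(\omega)\in\B_t$ containing $\omega$ is copied into the memory.
These operations are unitary, and they leave the participating sector in a state
proportional to
\begin{equation}
\sum_\omega\sqrt{\mu(\omega)}\,\ket{O_{t,B_t(\omega)}}\ket{E_{t,\omega}}
\end{equation}
with orthonormal environment states $\ket{E_{t,\omega}}$. Assumption~\ref{deco} holds, and
the transition probabilities are those that give \eqref{avg}.

The optimal failure probability is thus the infimum $F_n(r)$ of $F$ over all schemes. Since
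$\int f_t\,d\mu=r$ for all $t$, we have
\begin{equation}\label{cons}
\int_S(1-f_n)\,d\mu=1-r+rF .
\end{equation}
The functions $1-f_t$ obey \eqref{avg} with $D$ and $S$ interchanged. It follows that
\begin{equation}\label{sym}
F_n(r)=1-\frac1r+\frac1r\,F_n(1/r),
\end{equation}
so results for $r<1$ also settle the case $r>1$.

Write $\varphi$ and $\Phi$ for the standard normal density and distribution function.
\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] $F_1(r)=r/(1+r)$. For each fixed $n$,
\[
\lim_{r\to0}\frac{F_n(r)}{(nr)^n}=1 .
\]
\item[(ii)] For $0<r<1$ let $\ell=\ln r/(r-1)$ and $\xi(r)=\ell-1-\ln\ell$. For all
$n\ge1$,
\[
\frac{1}{e(n+1)}\,e^{-n\xi(r)-\ln(2/r)\sqrt{n\ln(n+1)/2}}\;\le\;F_n(r)\;\le\;e^{1-n\xi(r)} .
\]
In particular $-n^{-1}\ln F_n(r)\to\xi(r)$.
\item[(iii)] If $\sqrt n\,(1-r_n)\to c\in\mathbb R$, then
\[
\sqrt n\,F_n(r_n)\to2\varphi(c/2)-c\,\Phi(-c/2).
\]
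In particular $F_n(1)\sim\sqrt{2/(\pi n)}$.
\end{enumerate}
\end{theorem}
The number $e^{\xi(r)}$ is Specht's ratio, known from the reverse of the inequality between
arithmetic and geometric means \cite{specht}. It enters through the concave function
\begin{equation}
\xi_r(\kappa)=\ln(1-\kappa+r\kappa)-\kappa\ln r,\qquad 0\le\kappa\le1 .
\end{equation}
Its maximum is at the point $\kappa_*$ with $1-\kappa_*+r\kappa_*=1/\ell$. There
$\kappa_*\ln(1/r)=\ell-1$, so $\xi_r(\kappa_*)=\xi(r)$. Since $1/\ell$ is the logarithmic
mean of $r$ and $1$, it lies strictly between $r$ and $(1+r)/2$. Hence
$\frac12<\kappa_*<1$.

We now prove the upper bounds. Choose positive integers $d,s$ with $d+s=n+1$. Divide $D$
into cells $D_1,\dots,D_d$ of equal weight, and $S$ into cells $S_1,\dots,S_s$ of equal
weight. In round $t$ merge $D_i$ with $S_j$ for every pair with $i+j=t+1$, and leave the
other cells alone. In words, the observer looks at her ticket and then forgets which of two
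possible tickets it was.

An observer in the block $D_i\cup S_j$ next finds the ticket $D_i$ with probability
\begin{equation}
a=\frac{r/d}{r/d+1/s}=\frac{rs}{rs+d},
\end{equation}
and then $j$ increases by one. Otherwise she finds $S_j$, and $i$ increases by one. Call
these $D$-steps and $S$-steps. A doomed observer starts at $(i,1)$ with $i$ uniformly
distributed, and she fails if $j$ passes $s$ before $i$ passes $d$. Extend her steps to an
infinite independent sequence, and let $N$ be the number of $S$-steps before the $s$-th
$D$-step. She fails exactly when $N\le d-i$, so $F=\E(d-N)_+/d$.

Let $X_k$ be the number of $D$-steps among the first $k$ steps, a binomial variable with
parameters $k$ and $a$. Of the first $n+1$ steps, $(d-N)_+$ come after the $s$-th $D$-step.
Therefore $\E(X_{n+1}-s)_+=a\,\E(d-N)_+$, and
\begin{equation}\label{exact}
F=\frac{\E(X_{n+1}-s)_+}{ad},\qquad F\le\Pr(N<d)=\Pr(X_n\ge s).
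\end{equation}

For (i), take $d=1$ and $s=n$. This gives $F=a^n=(nr/(1+nr))^n$.

For (ii), take $s=\lfloor(n+1)\kappa_*\rfloor$, so that $1\le s\le n$, and put
$\kappa=s/(n+1)\le\kappa_*$. Markov's inequality gives
\begin{equation}
F\le r^s\,\E\,r^{-X_n}=r^s(1-\kappa+r\kappa)^{-n}\le r^s\ell^{\,n}.
\end{equation}
Now $s\ge n\kappa_*-(1-\kappa_*)$ and $(1-\kappa_*)\ln(1/r)=1-r\ell\le1$. Hence
$F\le e^{1-n\xi(r)}$.

For (iii), take $|d-s|\le1$. Then $a\to\frac12$, $ad\sim n/4$, and
\[
\E X_{n+1}-s=\frac{ds(r-1)}{rs+d}=-\frac{c\sqrt n}{4}+o(\sqrt n).
\]
By the central limit theorem $(X_{n+1}-s)/\sqrt n$ converges in distribution to $Z/2-c/4$,
with $Z$ standard normal. Its second moments are bounded, so \eqref{exact} gives
$\sqrt nF\to\E(2Z-c)_+=2\varphi(c/2)-c\,\Phi(-c/2)$.

\section{Limits to memory erasure}
We now prove the lower bounds of Theorem~\ref{main}. The scheme is arbitrary throughout this
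section, and no estimate depends on its number of points.

\paragraph{Rare disasters: part (i).}
For $n=1$, the Cauchy--Schwarz inequality gives
\[
rF=\int f_0f_1\,d\mu=\int f_1^2\,d\mu\ge\frac{r^2}{1+r}.
\]
For general $n$ we show that a good scheme must use nearly disjoint parts of $S$ in
different rounds. We may assume $r<1$ and $F\le(nr)^n$. Let $\nu$ be the probability measure
$\mu/r$ on $D$. Note that $f_t>0$ wherever $f_{t-1}>0$, in particular on $D$. Put
$R_t=f_{t-1}/f_t$, with $R_t=0$ where $f_t=0$. If $A$ is a union of blocks of $\B_t$, then
\begin{equation}\label{ratio}
\int_{A\cap D}rR_t\,d\nu\le\int_AR_t\,d\mu\le\mu(A).
\end{equation}
Fix a large $K$. Let $\Gamma\subset D$ be the set where $f_n\le Kr^n$ and $rR_t\le K$ for all
$t$. By Markov's inequality, $\nu(\Gamma)\ge1-(n^n+2n)/K$. On $D$ we have
$f_t=\prod_{j\le t}R_j^{-1}=f_n\prod_{j>t}R_j$, so for $1\le t\le n$
\[
\Gamma\subset A_t=\{K^{-n}\le f_t/r^t\le K^n\}.
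\]
Each $A_t$ is a union of blocks of $\B_t$. On $A_t\cap A_{t'}$ with $t<t'$ we have
$\prod_{t<j\le t'}R_j\ge1/(K^{2n}r)$. Once $K^{2n}r<1$, some $R_j$ must then be at least
$K^{-2}r^{-1/n}$. By \eqref{ratio} and Markov's inequality,
$\mu(A_t\cap A_{t'})\le2nK^2r^{1/n}$. Hence, as $r\to0$,
\[
\int_\Gamma\sum_trR_t\,d\nu\le\sum_t\mu(A_t)
\le1+r+\sum_{t<t'}\mu(A_t\cap A_{t'})=1+o(1).
\]
The inequality between arithmetic and geometric means, followed by Jensen's inequality,
now gives
\[
\frac F{r^n}\ge\int_\Gamma\prod_t(rR_t)^{-1}d\nu
\ge\int_\Gamma\Bigl(\frac1n\sum_trR_t\Bigr)^{-n}d\nu
\ge\frac{n^n\,\nu(\Gamma)^{n+1}}{1+o(1)} .
\]
Letting $r\to0$ and then $K\to\infty$ completes the proof of (i).

\paragraph{The exponent: part (ii).}
We use a change of measure, as in the converse theorems of information theory. The same
partitions are applied in a universe where the disaster is so heavy that they must fail.

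Put $\sigma=rn/(n+1)$ and $L=\ln(1/\sigma)$. Let $\nu$ now equal $\mu/\sigma$ on $D$ and
$\mu$ on $S$, so that $\nu(D)=1+1/n$. Let $g_t$ be the sequence \eqref{avg} formed with $\nu$
in place of $\mu$. Since $\int g_n\,d\nu=1+1/n$ and $\int_Sg_n\,d\nu\le1$, the mean of $g_n$
over $D$ is at least $1/(n+1)$. Means over $D$ are the same for $\mu$ and $\nu$.

Take a block $B$. Let $\mu_B$ and $\nu_B$ be the normalized restrictions of the two
measures, and put $\kappa=\nu_B(D)$. The density $Y=d\nu_B/d\mu_B$ equals
$(1-\kappa+\sigma\kappa)/\sigma$ on $B\cap D$ and $1-\kappa+\sigma\kappa$ on $B\cap S$. So
$\ln Y$ lies in an interval of length $L$, and its $\nu_B$-mean is
$\xi_\sigma(\kappa)\le\xi(\sigma)$. Hoeffding's lemma \cite{hoeffding} states that a
variable $V$ confined to an interval of length $L$ satisfies
$\E e^{\beta V}\le e^{\beta\E V+\beta^2L^2/8}$. Thus for $\beta>0$,
\[
\int Y^\beta d\nu_B\le C^\beta,\qquad C=e^{\xi(\sigma)+\beta L^2/8}.
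\]
With $\alpha=\beta/(1+\beta)$, H\"older's inequality gives for every $f\ge0$
\[
\int f^\alpha d\nu_B
\le\Bigl(\int f\,d\mu_B\Bigr)^{\alpha}\Bigl(\int Y^{1+\beta}d\mu_B\Bigr)^{1/(1+\beta)}
\le\Bigl(C\int f\,d\mu_B\Bigr)^{\alpha}.
\]
Starting from $g_0=f_0^\alpha$, induction on $t$ shows that $g_t\le(C^tf_t)^\alpha$
everywhere. Take the mean over $D$ at $t=n$ and use the concavity of $y\mapsto y^\alpha$.
This gives $1/(n+1)\le(C^nF)^\alpha$, that is,
\[
-\ln F\le n\xi(\sigma)+\frac{n\beta L^2}{8}+\Bigl(1+\frac1\beta\Bigr)\ln(n+1).
\]
For every $\kappa$ we have $\xi_\sigma(\kappa)\le\xi_r(\kappa)+\ln(r/\sigma)$, so
$n\xi(\sigma)\le n\xi(r)+1$. Also $L\le\ln(2/r)$. Choosing
$\beta=L^{-1}\sqrt{8\ln(n+1)/n}$ proves (ii).

\paragraph{The threshold: part (iii).}
Here we use the fact that, in a good scheme, $f_t$ must travel across almost the whole
interval $[0,1]$ at most points of $\Omega$. We construct a quantity that increases whenever
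$f_t$ moves, and that is bounded at the end in terms of $F$.

Write $r=r_n$ and take schemes with $F\le F_n(r)+1/n$. Then $F\to0$ by the upper bound, and
\eqref{cons} gives
\[
\epsilon=\int|f_n-1_S|\,d\mu=1-r+2rF\to0 .
\]
Since $f_{t-1}-f_t$ is orthogonal to $f_t$, and $\int f_t\,d\mu$ is constant,
\begin{equation}\label{quad}
\int f_t(1-f_t)\,d\mu=\sum_{j\le t}\int(f_{j-1}-f_j)^2d\mu
\le\int f_n(1-f_n)\,d\mu\le\epsilon .
\end{equation}

Put $z_0=-c/2$ and $u_0=\Phi(z_0)$. For $0<\tau<1$, let $Z_1,Z_2$ be jointly Gaussian
standard variables with correlation $\sqrt\tau$ and joint density $\varphi_\tau$. For
$u=\Phi(z)$ define
\begin{equation}
H(\tau,u)=\Pr(Z_1\le z,\,Z_2\le z_0)-uu_0,\qquad
w(\tau,u)=\frac{\varphi_\tau(z,z_0)}{\varphi(z)\varphi(z_0)} .
\end{equation}
(This Gaussian probability also serves as a potential in Mossel and Neeman's proof of the
noise stability inequality \cite{mn}.) We have $H(\tau,0)=H(\tau,1)=0$ and
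$H\le\min\{u(1-u_0),\,u_0(1-u)\}$. Use the first of these bounds on $D$ and the second on
$S$. By \eqref{cons},
\begin{equation}\label{end}
\int H(\tau,f_n)\,d\mu\le rF+u_0(1-r).
\end{equation}
The derivative of a bivariate normal distribution function with respect to the correlation
equals its density \cite{plackett}. This gives the first of the following formulas, and
conditioning on $Z_1$ gives the other two:
\[
\partial_\tau H=\frac{\varphi_\tau(z,z_0)}{2\sqrt\tau},\quad
\partial_uH=\Phi\Bigl(\frac{z_0-\sqrt\tau z}{\sqrt{1-\tau}}\Bigr)-u_0,\quad
\partial_u^2H=-\frac{\sqrt\tau\,\varphi_\tau(z,z_0)}{\varphi(z)^2}.
\]
So $H$ is increasing in $\tau$, concave in $u$, and continuously differentiable in
$u\in[0,1]$. Moreover
\begin{equation}\label{key}
\sqrt{-2\,\partial_\tau H\,\partial_u^2H}=\varphi(z_0)\,w,\qquad\int_0^1w\,du=1 .
\end{equation}

Fix $0<\eta<\frac12$. Put $\theta=(1-2\eta)/n$, $\tau_t=\eta+t\theta$ and
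$H_t=H(\tau_t,\cdot)$. For $\tau\in[\eta,1-\eta]$ we have
$w\le1/(\sqrt{2\pi\eta}\,\varphi(z_0))$. We can therefore choose $J=[\delta,1-\delta]$, with
$\delta>0$, such that $\int_Jw\,du\ge1-\eta$ for all these $\tau$. Define
\[
G_t(u)=\int_{J\cap[0,u]}w(\tau_t,v)\,dv\Big/\int_Jw(\tau_t,v)\,dv .
\]
This function equals $0$ for $u\le\delta$ and $1$ for $u\ge1-\delta$. Since $w$ is smooth on
$[\eta,1-\eta]\times J$, there is a constant $C'$, independent of $n$ and $t$, with
$|G_t(u)-G_{t-1}(u)|\le C'u(1-u)/n$. The triangle inequality and \eqref{quad} give
\begin{equation}\label{travel}
\begin{split}
\sum_{t=1}^n\int|G_t(f_{t-1})-G_t(f_t)|\,d\mu
&\ge\int|1_D-G_n(f_n)|\,d\mu-C'\epsilon\\
&\ge1+r-\epsilon/\delta-C'\epsilon=2-o(1).
\end{split}
\end{equation}
For the second line, note that $|1_D-G_n(f_n)|=1$ wherever $|f_n-1_S|\le\delta$, and that
the remaining points have weight at most $\epsilon/\delta$.

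Put $\lambda=(1-\eta)^2\varphi(z_0)\sqrt\theta$. We claim that there is a $\gamma>0$,
independent of $n$, such that for all large $n$, all $1\le t\le n$ and all $u,v\in[0,1]$,
\begin{equation}\label{point}
\lambda|G_t(u)-G_t(v)|\le H_t(v)+H_t'(v)(u-v)-H_{t-1}(u)+\frac{\lambda(u-v)^2}{\gamma^2}.
\end{equation}
The first three terms on the right add up to $Q_1+Q_2$, where
\[
Q_1=H_t(u)-H_{t-1}(u)\ge0,\qquad Q_2=H_t(v)+H_t'(v)(u-v)-H_t(u)\ge0 .
\]
If $|u-v|\ge\gamma$, the last term of \eqref{point} suffices on its own. If the interval
between $u$ and $v$ misses $J$, the left side vanishes. In the remaining case, for
$\gamma\le\delta/2$, this interval lies in $[\delta/2,1-\delta/2]$. By the mean value and
Taylor theorems there are $\tau'\in[\tau_{t-1},\tau_t]$, and $u',u''$ between $u$ and $v$,
such that
\begin{gather*}
Q_1=\theta\,\partial_\tau H(\tau',u),\qquad
Q_2=-\tfrac12\,\partial_u^2H(\tau_t,u')(u-v)^2,\\
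(1-\eta)|G_t(u)-G_t(v)|\le w(\tau_t,u'')|u-v| .
\end{gather*}
The functions $\partial_\tau H$ and $-\partial_u^2H$ are positive and continuous on the
compact set $[\eta,1-\eta]\times[\delta/2,1-\delta/2]$. For small $\gamma$ and large $n$,
moving their arguments to $(\tau_t,u'')$ therefore changes them by factors uniformly close
to $1$. By \eqref{key},
\[
Q_1+Q_2\ge2\sqrt{Q_1Q_2}\ge(1-\eta)\sqrt\theta\,\varphi(z_0)\,w(\tau_t,u'')|u-v|
\ge\lambda|G_t(u)-G_t(v)| .
\]
This proves \eqref{point}.

Now substitute $u=f_{t-1}$ and $v=f_t$ in \eqref{point} and integrate. The term with $H_t'$
drops out, because $H_t'(f_t)$ is constant on the blocks of $\B_t$. The sum over $t$
telescopes, and $H_0(f_0)=0$. By \eqref{travel}, \eqref{quad} and \eqref{end},
\[
\lambda\,(2-o(1))\le\int H_n(f_n)\,d\mu+\frac{\lambda\epsilon}{\gamma^2}
\le rF+u_0(1-r)+o(\lambda).
\]
Multiply by $\sqrt n$, and let $n\to\infty$ and then $\eta\to0$. We obtain
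\[
\liminf_{n\to\infty}\sqrt n\,F_n(r_n)\ge2\varphi(z_0)-cu_0=2\varphi(c/2)-c\,\Phi(-c/2),
\]
which completes the proof of Theorem~\ref{main}.

\section{Discussion}
Mitra's reset is the best possible single erasure, but further erasures do much better with
the same $q$. For $r=1/100$, one erasure fails with probability $1/101$, while ten erasures
with $d=1$ fail with probability $11^{-10}$. By \eqref{sym} and Theorem~\ref{main},
\[
\lim_{n\to\infty}F_n(r)=\max\{0,\,1-1/r\}.
\]
Escape can thus be made arbitrarily likely exactly when $(1-p)q\ge p$, whereas \eqref{one}
needs $(1-p)q\gg p$. In particular, for $p\le\frac12$ an observer who has seen the disaster
can end up with a smaller risk than one who never looked. No single erasure achieves this.

The equal division $d=s$ of \cite{cok,liu,fr} has exponent
$\xi_r(\frac12)=\ln\frac{1+r}{2\sqrt r}$ per round, as follows from \eqref{exact} and
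Stirling's formula. This is strictly less than $\xi(r)$ for every $r<1$, and the ratio of the
two tends to $\frac12$ as $r\to0$. At $r=1$, part (iii) shows that the equal division is
asymptotically optimal among all schemes, including the constant. The theorem also applies
to the thermodynamic setting of \cite{cok}. There $D$ and $S$ are two energy levels joined to
a thermal memory, $\mu$ is the Gibbs measure, and a round is a complete thermalization within
disjoint groups of levels. Our bounds then limit the accuracy of a population exchange in
$n$ rounds, however large the memory is.

We have not determined the subexponential factor in (ii), nor the exact value of $F_n(r)$ for
$n\ge2$. Cells of unequal weight can help at finite $n$. For $r=1$, split each of $D$ and $S$
into cells of weights $\frac34$ and $\frac14$. Merge the two large cells, and then merge each
large cell with the small cell of the other kind. This gives $F=7/16$, compared with the best
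value $4/9$ that \eqref{exact} allows for $n=2$.

Finally, the weight of the disaster remains $p$ throughout. Every escape is balanced by an
equal weight of observers who started out safe and end up doomed. No observer can verify that
she has escaped, since all surviving records agree with her final sector. The meaning of $F$
rests on Assumption~\ref{markov}. If observers are instead identified by the records they
have left in the environment, then nobody changes sector, either here or in \cite{mitra}. If
the assumption is accepted, Theorem~\ref{main} gives the limits of what forgetting can
achieve.

\end{document}
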